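\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\acn}{acn}
\DeclareMathOperator{\asn}{asn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Affine covering numbers]{Affine covering numbers under finite morphisms and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Chevalley's theorem on finite images of affine varieties does not extend to unions of two affine open sets. For every $n\geq 3$, some smooth quasi-projective $n$-fold needs at least $n$ affine open sets to cover it, while an \'etale double cover of it needs only two. We also show that the affine covering number is not subadditive under products, and determine the optimal bound.
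\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

This paper concerns the number of affine open subsets needed to cover a complex algebraic variety $X$. Following Roth and Vakil \cite{RV}, we call this number minus one the {\it affine covering number} of $X$, and denote it by $\acn X$. It vanishes exactly when $X$ is affine, and it is at most $\dim X$ when $X$ is quasi-projective. We study how it changes under finite morphisms and under products.

Much of the interest in this invariant comes from Looijenga's conjecture that the moduli space of smooth curves of genus $g\geq 2$ is a union of $g-1$ affine open subsets (see \cite{FL}). In connection with this conjecture, Roth and Vakil introduced the {\it affine stratification number} $\asn X$. It is the least $m$ for which there are closed subsets $X=Z_0\supset Z_1\supset\dots\supset Z_{m+1}=\emptyset$ such that every $Z_k\setminus Z_{k+1}$ is affine. They proved that
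\[
\cd X\leq \asn X\leq \acn X,
\]
where $\cd$ is the cohomological dimension for quasi-coherent sheaves. The second inequality can be strict: the complement of a very general point in a K3 surface of Picard number one has $\asn=1$ and $\acn=2$ \cite[4.7]{RV}. Arbitrarily large gaps were found by Starr and by Roth and Vakil, on singular threefolds which are not quasi-projective \cite[4.8, 4.9]{RV}.

Two basic properties of $\acn$ are left undecided by these results. The first concerns a finite surjective morphism $X\to Y$. By Chevalley's theorem \cite[6.7.1]{EGA}, $X$ is affine if and only if $Y$ is. More generally $\cd X=\cd Y$ \cite[Proposition 1.1]{H}. Finite covers are proposed in \cite[2.9]{RV} as a tool for obtaining upper bounds, and it is natural to ask whether $\acn X=\acn Y$, or at least whether $\acn Y$ is bounded in terms of $\acn X$ and the degree. The second concerns products. One has $\asn(X\times X')\leq\asn X+\asn X'$, and Roth and Vakil point out that the corresponding behavior of $\acn$ is unclear \cite[4.5]{RV}.

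We answer both questions in the negative, for smooth quasi-projective varieties. Our main result is the following.

\begin{theorem}\label{thm:main}
For every integer $n\geq 3$, there is a finite \'etale morphism $X\to Y$ of degree two between smooth quasi-projective varieties of dimension $n$ with the following properties.
\begin{enumerate}
\item[$(i)$] $\acn X=1$.
\item[$(ii)$] $\acn Y\geq n-1$.
\item[$(iii)$] $\cd Y=\asn Y=1$.
\end{enumerate}
\end{theorem}

Since $\acn Y\leq n$, the estimate $(ii)$ is within one of the largest possible value. The theorem also shows that $\acn$ admits no bound in terms of $\asn$ on smooth quasi-projective varieties.

A bound does exist if the covering of $X$ comes from an affine morphism to a projective space. Even then $\acn$ is not preserved, and we can give the exact loss.

\begin{theorem}\label{thm:pencil}
Let $m\geq 1$ and $d\geq 2$ be integers.
\begin{enumerate}
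\item[$(i)$] Let $X\to Y$ be a finite surjective morphism of degree $d$ between normal varieties. If $X$ admits an affine morphism to $\PP^m$, then $\acn Y\leq dm$.
\item[$(ii)$] There are quasi-projective $X$ and $Y$ as in $(i)$ with $\acn X=m$ and $\acn Y=dm$.
\end{enumerate}
\end{theorem}

For a product, multiplying affine open subsets of the factors gives the inequality $\acn(\prod X_j)+1\leq\prod(\acn X_j+1)$. It turns out that this cannot be improved.

\begin{theorem}\label{thm:product}
For all positive integers $m_1,\dots,m_r$, there are smooth quasi-projective varieties $X_1,\dots,X_r$ such that $\acn X_j=m_j$ and
\[
\acn(X_1\times\dots\times X_r)=(m_1+1)\cdots(m_r+1)-1 .
\]
\end{theorem}

The lower bounds rest on the fact that the divisors complementary to the members of an affine covering have vanishing product. This observation is known. It is used, in the Chow group, for the K3 example of \cite{RV}, and it links Looijenga's conjecture with his vanishing theorem \cite{L}. We apply it to varieties on which the relations among divisor classes are generated, in a large range of degrees, by a single product of linear forms. Unique factorization then restricts the possible coverings. Nori's connectivity theorem \cite{N} brings the dimension down to the value in Theorem \ref{thm:main}. For Theorem \ref{thm:pencil} we use a variant of Jouanolou's affine bundle \cite{J}.

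After the preliminaries in \S 2, we establish the obstruction to affine coverings in \S 3. The affine bundle is constructed in \S 4, and the three theorems are proved in \S 5. The last section contains two more examples and some questions.

\section{Preliminaries}\label{section:prelim}

Varieties are integral, separated and of finite type over $\CC$, unless another field is mentioned. We write $H^*(\,\cdot\,)$ for singular cohomology with rational coefficients.

\subsection{Affine open subsets}

If $X\to Y$ is an affine morphism, then clearly $\acn X\leq\acn Y$. We also use the following standard facts.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[$(i)$] The complement of a non-empty affine open subset of a variety is empty or of pure codimension one \cite[2.4]{RV}.
\item[$(ii)$] A quasi-projective variety $X$ satisfies $\acn X\leq\dim X$ \cite[4.8]{RV}.
\item[$(iii)$] If $X\to Y$ is a finite surjective morphism of separated Noetherian schemes and $X$ is affine, then $Y$ is affine \cite[6.7.1]{EGA}.
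\end{enumerate}
\end{lemma}

\subsection{Complements of complete intersections}

We need the Lefschetz theorem in the following well-known form.

\begin{lemma}\label{lem:lefschetz}
Let $P$ be a smooth projective variety of dimension $p$, and let $Z$ be the intersection of $c$ effective ample divisors on $P$. Then $H^j(P)\to H^j(Z)$ is bijective for $j<p-c$.
\end{lemma}

\begin{proof}
The manifold $P\setminus Z$ is a union of $c$ affine open subsets, all of whose intersections are affine. The Andreotti--Frankel theorem and the Mayer--Vietoris sequence give $H^i(P\setminus Z)=0$ for $i\geq p+c$. By Poincar\'e duality, $H^j(P,Z)=H^j_c(P\setminus Z)=0$ for $j\leq p-c$.
\end{proof}

From now on, $P=\PP^N\times\PP^N$, and $x,y\in H^2(P)$ are the two hyperplane classes. Homogeneous polynomials in $\QQ[x,y]$ define cohomology classes on every subset of $P$.

\begin{lemma}\label{lem:relations}
Let $V\subset P$ be a smooth complete intersection of ample divisors, possibly $V=P$. Let $Z\subset V$ be a smooth subvariety of codimension $m+1$, cut out transversally by ample divisors on $P$ with classes $\ell_0,\dots,\ell_m$. Assume that $k\leq N$ and $2k<\dim V$. Then a form of degree $k$ in $\QQ[x,y]$ vanishes in $H^{2k}(V\setminus Z)$ if and only if it is divisible by $\ell_0\cdots\ell_m$.
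\end{lemma}

\begin{proof}
By the assumptions on $k$ and Lemma \ref{lem:lefschetz}, the space of forms of degree $k$ is isomorphic to $H^{2k}(V)$. The kernel of the restriction to $V\setminus Z$ is the image of the Gysin map
\[
H^{2(k-m-1)}(Z)\to H^{2k}(V).
\]
As $2(k-m-1)<\dim Z$, Lemma \ref{lem:lefschetz} shows that every class in the source is the restriction of a form $g\in\QQ[x,y]$. Its image is $g\,\ell_0\cdots\ell_m$, by the projection formula.
\end{proof}

\subsection{Nori's connectivity theorem}

Let $W$ be a smooth projective variety of dimension $n+c$, where $n,c\geq1$, with a very ample line bundle $\OO(1)$. Put $S=(H^0(W,\OO(a))\setminus\{0\})^c$. For a morphism $T\to S$, let $\mathcal{Y}_T\subset W\times T$ be the family of common zero sets of the $c$ sections.

\begin{theorem}[{\cite[Theorem 4]{N}}]\label{thm:nori}
If $a$ is sufficiently large, then $H^k(W\times T,\mathcal{Y}_T)=0$ for every smooth morphism $T\to S$ and every $k\leq 2n$.
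\end{theorem}

Nori uses the product of the projectivized spaces of sections as the parameter space. The form above follows, since $S$ is smooth over that product.

\section{An obstruction to affine coverings}\label{section:obstruction}

\begin{lemma}\label{lem:cup}
Let $M$ be a smooth variety.
\begin{enumerate}
\item[$(i)$] If line bundles $L_1,\dots,L_s$ on $M$ have sections with no common zero, then $c_1(L_1)\cdots c_1(L_s)=0$ in $H^{2s}(M)$.
\item[$(ii)$] Suppose that $M$ is not affine and is covered by non-empty affine open subsets $U_1,\dots,U_s$. Then each $D_i=M\setminus U_i$ is a non-zero reduced divisor, and $[D_1]\cdots[D_s]=0$ in $H^{2s}(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in $(i)$ is the Euler class of $\bigoplus L_i$, which has a nowhere vanishing section. Assertion $(ii)$ follows from $(i)$ and Lemma \ref{lem:facts} $(i)$.
\end{proof}

Applying Lemma \ref{lem:cup} on the variety $Y$ itself would not give the bound in Theorem \ref{thm:main}. We therefore apply it on the total space of a family.

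\begin{proposition}\label{prop:section}
Let $W$ be a smooth projective variety with $H^1(W)=0$ and $H^2(W)=\QQ h$, where $h$ is the class of a very ample line bundle $\OO(1)$. Let $\Sigma\subset W$ be a smooth closed subvariety of codimension two, and let $3\leq n<\dim W$. Assume that
\begin{equation}\label{eq:nonzero}
h^{n-1}\neq 0\quad\text{in } H^{2n-2}(W\setminus\Sigma).
\end{equation}
Then there is a smooth $n$-dimensional complete intersection $\overline{Y}\subset W$ of ample divisors, transversal to $\Sigma$, such that $\acn(\overline{Y}\setminus\Sigma)\geq n-1$.
\end{proposition}

\begin{proof}
Put $c=\dim W-n$. Choose $a$ so large that $H^0(W,\OO(a))\to H^0(\Sigma,\OO(a))$ is surjective and Theorem \ref{thm:nori} applies to both $W$ and $\Sigma$. Let $S^\circ\subset S$ be the dense open set of $c$-tuples which meet transversally both on $W$ and on $\Sigma$. The restriction map from $S^\circ$ to the corresponding parameter space for $\Sigma$ is smooth.

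Let $T$ be a variety with a smooth morphism to $S^\circ$, and put $\mathcal{Z}_T=\mathcal{Y}_T\cap(\Sigma\times T)$. We first show that
\begin{equation}\label{eq:family}
h^{n-1}\neq0\quad\text{in } H^{2n-2}(\mathcal{Y}_T\setminus\mathcal{Z}_T).
\end{equation}
The relative dimensions of $\mathcal{Y}_T$ and $\mathcal{Z}_T$ over $T$ are $n$ and $n-2$. Hence Theorem \ref{thm:nori} implies that
\begin{enumerate}
\item[$(a)$] $H^{2n-2}(W\times T)\to H^{2n-2}(\mathcal{Y}_T)$ is injective, and
\item[$(b)$] $H^{2n-6}(\Sigma\times T)\to H^{2n-6}(\mathcal{Z}_T)$ is surjective.
\end{enumerate}
If (\ref{eq:family}) fails, then $h^{n-1}|_{\mathcal{Y}_T}$ is the Gysin image of a class $z\in H^{2n-6}(\mathcal{Z}_T)$. By $(b)$, $z$ is the restriction of a class $z'$ on $\Sigma\times T$. Since $\mathcal{Y}_T$ is transversal to $\Sigma\times T$, the Gysin maps commute with restriction. So $(a)$ shows that $h^{n-1}$ is the Gysin image of $z'$ in $H^{2n-2}(W\times T)$. It therefore vanishes on $(W\setminus\Sigma)\times T$, contrary to (\ref{eq:nonzero}). This proves (\ref{eq:family}).

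Now take a countable algebraically closed field $k_0\subset\CC$ over which $W$, $\Sigma$ and $\OO(1)$ are defined. Choose a point $t\in S^\circ(\CC)$ lying on no proper closed subset defined over $k_0$. Let $\overline{Y}$ be the complete intersection defined by $t$, and put $Z=\overline{Y}\cap\Sigma$ and $Y=\overline{Y}\setminus Z$.

Since $n\geq3$, Lemma \ref{lem:lefschetz} gives $H^1(\overline{Y})=0$ and $H^2(\overline{Y})=\QQ h$. Thus $\Pic(\overline{Y})\otimes\QQ$ is spanned by $\OO(1)$. In particular, every non-zero effective divisor on $\overline{Y}$ has a positive multiple in $|\OO_{\overline{Y}}(b)|$ for some $b>0$. Moreover $Y$ is not affine, because $Z$ has codimension two and so all regular functions on $Y$ are constant.

Suppose that $Y$ is covered by $n-1$ non-empty affine open subsets, with repetitions allowed. The closures of their complements give sections
\[
\sigma_i\in H^0(\overline{Y},\OO(b_i)),\qquad b_i>0\quad(i=1,\dots,n-1),
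\]
whose common zeros lie in $Z$. Choose a finitely generated $k_0$-algebra $A\subset\CC$ over which $t$ and all $\sigma_i$ are defined. By the choice of $t$, the morphism $\Spec A\to S^\circ_{k_0}$ is dominant. After inverting an element of $A$, it is smooth.

The points of $\Spec A$ over which the $\sigma_i$ have a common zero outside $\Sigma$ form a constructible set which does not contain the generic point. After inverting another element of $A$, this set is empty. Put $T=\Spec(A\otimes_{k_0}\CC)$. The $\sigma_i$ then have no common zero on $\mathcal{Y}_T\setminus\mathcal{Z}_T$. Lemma \ref{lem:cup} $(i)$ gives $b_1\cdots b_{n-1}h^{n-1}=0$ on this variety, which contradicts (\ref{eq:family}).
\end{proof}

\section{An affine bundle over a product of projective spaces}\label{section:bundle}

Fix $m\geq1$ and $d\geq2$, and put $B=(\PP^m)^d$. For $c=(c_1,\dots,c_d)\in\mathbb{Z}^d$, let $\OO(c)$ be the line bundle of multidegree $c$ on $B$. The goal of this section is the following.

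\begin{proposition}\label{prop:bundle}
There is a torsor $p\colon\widetilde{X}\to B$ under a vector bundle, together with an action of the symmetric group $\mathfrak{S}_d$ lifting the permutation of the factors, such that the following hold.
\begin{enumerate}
\item[$(i)$] Each of the $d$ projections $\widetilde{X}\to\PP^m$ is an affine morphism.
\item[$(ii)$] Every regular function on $\widetilde{X}$ is constant. Every non-zero effective divisor $D$ on $\widetilde{X}$ satisfies $\OO(D)\cong p^*\OO(c)$ with $c_1+\dots+c_d>0$.
\end{enumerate}
\end{proposition}

\subsection{Construction}

Let $u_i=(u_{i,0},\dots,u_{i,m})$ be homogeneous coordinates on the $i$-th factor, and let $\Omega_i$ be the pull-back of its cotangent bundle. Denote the standard basis of $\mathbb{Z}^d$ by $e_1,\dots,e_d$. For $i\neq j$, the Euler sequence gives an exact sequence
\[
0\to\Omega_i(3e_j)\to\OO(3e_j-e_i)^{\oplus(m+1)}\to\OO(3e_j)\to0 .
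\]
For $0\leq a\leq m$, the inverse image of the section $u_{j,a}^3$ is a torsor under $\Omega_i(3e_j)$. In fiber coordinates $t^{ija}_0,\dots,t^{ija}_m$, it has the equation
\begin{equation}\label{eq:torsor}
\sum_{b=0}^m t^{ija}_b\,u_{i,b}=u_{j,a}^3 .
\end{equation}
Let $\widetilde{X}$ be the fiber product over $B$ of these torsors, for all triples $(i,j,a)$ with $i\neq j$. It is a smooth quasi-projective variety and a torsor under
\[
\mathcal{E}=\bigoplus_{(i,j,a)}\Omega_i(3e_j).
\]
The group $\mathfrak{S}_d$ acts on it by permuting the indices $i$ and $j$. Since $p$ is a Zariski locally trivial bundle of affine spaces, $p^*$ is an isomorphism on Picard groups and on cohomology rings.

\subsection{Proof of Proposition \ref{prop:bundle}}

For $(i)$, we show that the open set $U=\{u_{j,a}\neq0\}\subset\widetilde{X}$ is affine. Let $q\colon\widehat{U}\to U$ be the pull-back of the $\mathbb{G}_m^d$-torsor $(\mathbb{A}^{m+1}\setminus\{0\})^d\to B$. In the affine space with coordinates $(u,t)$, the variety $\widehat{U}$ is defined by all the equations (\ref{eq:torsor}), the condition $u_{j,a}\neq0$, and the conditions $u_i\neq0$ for $i\neq j$. These last conditions follow from the others. Hence $\widehat{U}$ is affine. Every quasi-coherent sheaf $\mathcal{F}$ on $U$ is a direct summand of $q_*q^*\mathcal{F}$, and so has no higher cohomology. By Serre's criterion, $U$ is affine.

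For $(ii)$, recall that $p_*\OO_{\widetilde{X}}$ has an increasing exhaustive filtration with graded pieces $\Sym^k\mathcal{E}^\vee$, $k\geq0$. Consider the curves $\gamma\colon\PP^1\to B$ all of whose components are linear embeddings. They cover $B$. The tangent bundle of $\PP^m$ restricts to $\OO(2)\oplus\OO(1)^{\oplus(m-1)}$ on a line. Therefore $\gamma^*\mathcal{E}^\vee$ is a sum of line bundles of negative degree.

Assume that $c_1+\dots+c_d\leq0$. Restricting to these curves, we obtain
\[
H^0(B,\Sym^k\mathcal{E}^\vee\otimes\OO(c))=0\qquad(k\geq1).
\]
Thus $H^0(\widetilde{X},p^*\OO(c))=H^0(B,\OO(c))$. This space is zero unless $c=0$, in which case it consists of the constants. Both claims in $(ii)$ follow. \qed

\section{Proof of Theorems \ref{thm:main}, \ref{thm:pencil} and \ref{thm:product}}\label{section:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:main}

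Put $N=2n$, and let $\iota$ be the involution of $P=\PP^N\times\PP^N$ exchanging the factors. Symmetric bilinear forms define a base-point-free linear system of $\iota$-invariant divisors of bidegree $(1,1)$. By Bertini's theorem, $N+1$ general members cut out a smooth complete intersection $\widetilde{W}$ of dimension $2n-1$. It misses the diagonal, whose dimension is $N$, and it is connected by Lemma \ref{lem:lefschetz}. So $W=\widetilde{W}/\iota$ is a smooth projective variety, and $\pi\colon\widetilde{W}\to W$ is \'etale of degree two.

By Lemma \ref{lem:lefschetz} again, $H^1(W)=0$ and $\pi^*H^2(W)=\QQ(x+y)$. Fix a very ample class $h$ on $W$. Then $\pi^*h$ is a positive multiple of $x+y$.

Let $L=\OO(2,1)|_{\widetilde{W}}$. The sections of $\OO_P(2,1)$ separate points, so they generate the rank two bundle $\pi_*L$. Take a general such section. Let $D\subset\widetilde{W}$ be its divisor, and let $\Sigma\subset W$ be its zero scheme as a section of $\pi_*L$. Since $\pi^*\pi_*L=L\oplus\iota^*L$, we have
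\[
\pi^{-1}(\Sigma)=D\cap\iota(D)
\]
as schemes. By Bertini's theorem for globally generated bundles, $\Sigma$ is smooth of codimension two, so this intersection is transversal. It is non-empty and connected by Lemma \ref{lem:lefschetz}.

The classes of $D$ and $\iota(D)$ are $2x+y$ and $x+2y$. Their product does not divide $(x+y)^{n-1}$, and $2(n-1)<\dim\widetilde{W}$. Hence Lemma \ref{lem:relations} shows that $(x+y)^{n-1}\neq0$ on $\widetilde{W}\setminus\pi^{-1}(\Sigma)$. This gives (\ref{eq:nonzero}).

Take $\overline{Y}\subset W$ as in Proposition \ref{prop:section}, and put
\[
Y=\overline{Y}\setminus\Sigma,\qquad \overline{X}=\pi^{-1}(\overline{Y}),\qquad X=\pi^{-1}(Y).
\]
Then $\overline{X}$ is smooth, and it is connected by Lemma \ref{lem:lefschetz} applied in $\widetilde{W}$. Assertion $(ii)$ holds by the choice of $\overline{Y}$.

The variety $X$ is the union of $\overline{X}\setminus D$ and $\overline{X}\setminus\iota(D)$. These are affine, because $D$ and $\iota(D)$ are ample. Since $Y$ is not affine, neither is $X$, by Lemma \ref{lem:facts} $(iii)$. This proves $(i)$.

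Finally, $Y\setminus\pi(D)$ is the image of the affine variety $\overline{X}\setminus(D\cup\iota(D))$ under a finite morphism. The closed subset $Y\cap\pi(D)$ is the image of the affine scheme $(\overline{X}\cap D)\setminus\iota(D)$ under a finite morphism. Both are therefore affine, and $\asn Y\leq1$. As $Y$ is not affine, $\cd Y\geq1$ by Serre's criterion. This proves $(iii)$. \qed

\subsection{Proof of Theorem \ref{thm:pencil}}

For $(i)$, let $f\colon X\to\PP^m$ be an affine morphism. Let $X'$ be the normalization of $Y$ in a Galois closure of $\CC(X)/\CC(Y)$, and let $G$ be the Galois group. Since $Y$ is normal, $Y=X'/G$. There are $d$ finite $Y$-morphisms $p_1,\dots,p_d\colon X'\to X$, and $G$ permutes them.

The morphism $(f\circ p_1,\dots,f\circ p_d)\colon X'\to(\PP^m)^d$ is affine, because its first component is affine and the projection to the first factor is separated. Its composite with the finite map to the symmetric product $\Sym^d\PP^m$ is affine and $G$-invariant. It descends to a morphism $Y\to\Sym^d\PP^m$, which is affine by Lemma \ref{lem:facts} $(iii)$. The target is projective of dimension $dm$, so $\acn Y\leq dm$ by Lemma \ref{lem:facts} $(ii)$.

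For $(ii)$, take $\widetilde{X}$ as in Proposition \ref{prop:bundle}. Let $\mathfrak{S}_{d-1}$ be the stabilizer of the first index, and put $X=\widetilde{X}/\mathfrak{S}_{d-1}$ and $Y=\widetilde{X}/\mathfrak{S}_d$. These are normal quasi-projective varieties, and $X\to Y$ is finite of degree $d$. The first projection descends to an affine morphism $X\to\PP^m$. Hence $\acn X\leq m$ and $\acn Y\leq dm$.

By Proposition \ref{prop:bundle} $(ii)$, $\widetilde{X}$ is not affine. Its cohomology ring is
\[
H^*(\widetilde{X})=\QQ[x_1,\dots,x_d]/(x_1^{m+1},\dots,x_d^{m+1}),
\]
and every non-zero effective divisor has as its class a linear form whose coefficients have positive sum. A product of at most $m$ non-zero linear forms does not vanish in this ring. So Lemma \ref{lem:cup} gives $\acn X\geq\acn\widetilde{X}\geq m$.

Next, cover $Y$ by $s$ non-empty affine open subsets. Their inverse images in $\widetilde{X}$ are affine, and the complementary divisors are $\mathfrak{S}_d$-invariant. The class of each such divisor is thus a positive multiple of $x_1+\dots+x_d$. By Lemma \ref{lem:cup}, $(x_1+\dots+x_d)^s=0$. This forces $s>dm$, so $\acn Y\geq dm$. \qed

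\subsection{Proof of Theorem \ref{thm:product}}

Put $N=(m_1+1)\cdots(m_r+1)$ and $\ell_a(x,y)=x+(a+1)y$ for $a\geq0$. These are very ample classes on $P=\PP^N\times\PP^N$, and no two of them are proportional. Let $Z_j\subset P$ be the intersection of general divisors with classes $\ell_0,\dots,\ell_{m_j}$, and put $X_j=P\setminus Z_j$. Then $\acn X_j\leq m_j$. Since $Z_j$ has codimension at least two, $X_j$ is not affine.

It suffices to show that $X=X_1\times\dots\times X_r$ cannot be covered by fewer than $N$ affine open subsets. Indeed, this forces equality throughout
\[
N\leq\acn X+1\leq\prod_{j=1}^r(\acn X_j+1)\leq N .
\]

Suppose that $X$ is covered by non-empty affine open subsets $U_1,\dots,U_s$ with $s<N$. The closure of $X\setminus U_i$ in $P^r$ is a divisor. Write its class as
\[
\lambda_i=\lambda_{i1}(x_1,y_1)+\dots+\lambda_{ir}(x_r,y_r),
\]
where $x_j,y_j$ are the hyperplane classes of the $j$-th copy of $P$. No $\lambda_{ij}$ is zero. For if $\lambda_{ij}=0$, then the equation of the divisor does not involve the $j$-th copy of $P$. In that case $U_i$ contains a closed subvariety isomorphic to $X_j$, which is impossible.

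Put $F_j=\prod_{a=0}^{m_j}\ell_a(x_j,y_j)$. By Lemma \ref{lem:relations} and the K\"unneth formula, the map
\[
\QQ[x_1,y_1,\dots,x_r,y_r]/(F_1,\dots,F_r)\to H^*(X)
\]
is injective on forms of degree less than $N$. So Lemma \ref{lem:cup} gives $\lambda_1\cdots\lambda_s\in(F_1,\dots,F_r)$.

For every $\alpha=(a_1,\dots,a_r)$ with $0\leq a_j\leq m_j$, this ideal is contained in the prime ideal
\[
\mathfrak{p}_\alpha=\bigl(\ell_{a_1}(x_1,y_1),\dots,\ell_{a_r}(x_r,y_r)\bigr).
\]
Hence $\lambda_i\in\mathfrak{p}_\alpha$ for some $i$. For this $i$, each $\lambda_{ij}$ is a non-zero multiple of $\ell_{a_j}$, so $i$ determines $\alpha$. There are $N$ choices of $\alpha$, and therefore $s\geq N$, a contradiction. \qed

\section{Examples and further questions}\label{section:examples}

\subsection{Set-theoretic equations}

In the notation of \S\ref{subsection:main}, consider the smooth subvariety $Z=\overline{Y}\cap\Sigma$ of codimension two in the projective $n$-fold $\overline{Y}$. Its inverse image in the \'etale double cover $\overline{X}$ is the scheme-theoretic intersection of two ample divisors. However, $Z$ is not the set-theoretic intersection of fewer than $n$ divisors on $\overline{Y}$. Indeed, every non-zero effective divisor on $\overline{Y}$ is ample, so such a presentation would give $\acn Y\leq n-2$.

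\subsection{Extension of the ground field}

The affine covering number also depends on the ground field. Give $P=\PP^N\times\PP^N$, $N\geq3$, the real structure $(u,v)\mapsto(\overline{v},\overline{u})$. Take a form of bidegree $(2,1)$ whose divisor $D$ meets its conjugate $D'$ transversally. This is possible because the pairs consisting of a form and its conjugate are Zariski dense among all pairs of forms of bidegrees $(2,1)$ and $(1,2)$.

Then $P\setminus(D\cap D')$ is the complexification of a smooth variety $Y$ over $\mathbb{R}$, and $\acn Y_{\CC}=1$. A non-zero effective divisor defined over $\mathbb{R}$ has class $c(x+y)$ with $c>0$. By Lemmas \ref{lem:relations} and \ref{lem:cup}, we get $\acn Y\geq N-1$.

\subsection{Further questions}

To replace $n-1$ by $n$ in Proposition \ref{prop:section}, our argument would need the surjectivity $(b)$ in degree $2n-4$. This lies just outside the range of Theorem \ref{thm:nori}.

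\begin{question}
Can one achieve $\acn Y=\dim Y$ in Theorem \ref{thm:main}?
\end{question}

In Theorem \ref{thm:main} the affine stratification number does not change. In fact $\asn X\leq1$ implies $\asn Y\leq1$ for every finite surjective morphism $X\to Y$ of normal varieties. To see this, pass to a Galois closure $X'$ with group $G$, and take a closed subset $Z\subset X'$ such that $Z$ and $X'\setminus Z$ are affine. The set $\bigcup_{g\in G}g(Z)$ is affine by Lemma \ref{lem:facts} $(iii)$, and its complement is a finite intersection of affine open sets. The images of these two sets in $Y$ are affine by the same lemma. This argument does not extend to longer stratifications.

\begin{question}
Does $\asn X=\asn Y$ hold for every finite surjective morphism $X\to Y$ of normal varieties?
\end{question}

\end{document}
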